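\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{mathtools}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
We show that Busemann concavity has no local-to-global property, even for closed simply connected Finsler manifolds. We determine all complete simply connected Finsler manifolds that are Busemann concave, and we prove that Toponogov's hinge inequality does globalize on Finsler manifolds.
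\end{abstract}
\title[The Globalization Problem for Busemann Concave Spaces]{The Globalization Problem for\\ Busemann Concave Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

A complete geodesic space $(X,d)$ is \emph{Busemann concave} if, for any two minimizing geodesics $\gamma,\eta\colon[0,1]\to X$ with $\gamma_0=\eta_0$,
\begin{equation}\label{eq:BC}
t\mapsto \frac{d(\gamma_t,\eta_t)}{t}\quad\text{is non-increasing on }(0,1].
\end{equation}
This notion of non-negative curvature covers both non-negatively curved Alexandrov spaces and strictly convex Banach spaces. Kell \cite{Kell} proved a splitting theorem for such spaces and, when the Hausdorff measure is non-trivial, the measure contraction property. Han and Yin \cite{HY1,HY2} recently developed a structure theory for them under additional assumptions.

These results assume \eqref{eq:BC} for geodesics of all lengths. The two neighbouring conditions can be verified in small balls. Lower Alexandrov bounds globalize on complete spaces by the theorem of Toponogov and Burago--Gromov--Perelman \cite{BGP}. Busemann convexity globalizes on complete simply connected spaces by the Cartan--Hadamard theorem of Gromov and Alexander--Bishop \cite{AB}. To our knowledge it has been open whether either theorem has an analogue for \eqref{eq:BC}. We show that neither has. Throughout, Finsler manifolds are smooth, strongly convex, reversible, connected, without boundary and of dimension $n\geq2$.

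\begin{theorem}[Failure of globalization]\label{thm:failure}
For every $n\geq 2$ there is a closed $n$-dimensional Finsler manifold that is locally Busemann concave but not Busemann concave. For $n\geq5$ it can be chosen simply connected. The examples can be taken arbitrarily close to Riemannian metrics, and on them \eqref{eq:BC} fails even if the denominator $t$ is replaced by $t^\theta$, for any $\theta\geq1$.
\end{theorem}

In the simply connected case we can say exactly when the global condition holds. We call a Finsler manifold a \emph{normed product} if it has the form
\begin{equation}\label{eq:product}
M=\R^k\times M_1\times\dots\times M_r,\qquad F(v_0,v_1,\dots,v_r)=\Psi(v_0,|v_1|,\dots,|v_r|),
\end{equation}
where $k,r\geq0$, the $M_i$ are complete Riemannian manifolds of non-negative sectional curvature, and $\Psi$ is a norm on $\R^k\times\R^r$ that is even in each of the last $r$ variables.

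\begin{theorem}[Classification]\label{thm:class}
A complete simply connected Finsler manifold is Busemann concave if and only if it is a normed product.
\end{theorem}

The local condition is much weaker. It says that $F$ is parallel for a Riemannian metric of non-negative sectional curvature (Proposition \ref{prop:local}). By Szab\'o's metrization theorem \cite{Szabo}, this means that $F$ is a Berwald metric of non-negative flag curvature. Comparing the two descriptions gives the following.

\begin{corollary}\label{cor:main}
Let $(M,F)$ be a complete, simply connected, locally Busemann concave Finsler manifold.
\begin{itemize}
\item If $n\leq4$, then $M$ is Busemann concave.
\item If the holonomy group is irreducible, then $M$ is Busemann concave if and only if $F$ is Riemannian.
\end{itemize}
\end{corollary}

The second item applies, for instance, to every bi-invariant Finsler metric on $\mathrm{SU}(m)$.

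One part of Toponogov's theorem does survive. As $t\to0$, the quotient in \eqref{eq:BC} tends to $F(\dot\eta_0-\dot\gamma_0)$. The quotient need not be monotone, but it never exceeds this limit.

\begin{theorem}[Hinge comparison]\label{thm:hinge}
Let $(M,F)$ be a complete, locally Busemann concave Finsler manifold and $v,w\in T_xM$. If $t\mapsto\exp_x(tv)$ is minimizing on $[0,1]$, then
\[
d(\exp_xv,\exp_xw)\leq F(w-v).
\]
\end{theorem}

The closest earlier work is that of Ivanov and Lytchak \cite{IL}, who showed that locally Busemann convex Finsler metrics are exactly the Berwald metrics of non-positive flag curvature. Proposition \ref{prop:local} is the concave counterpart of their theorem, and the way we obtain the Berwald property follows their idea. The reduction of Berwald metrics to Riemannian and symmetric factors is due to Szab\'o \cite{Szabo}, and Kell \cite{KellB} used it in non-negative curvature. The ``if'' part of Theorem \ref{thm:class} is an easy consequence of Toponogov's theorem, and we claim no novelty for it (cf.\ \cite{Kell}).

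What is new is that \eqref{eq:BC} constrains the \emph{tangent norm} at the cut locus. Near a conjugate point, the derivative of the radial vector field blows up like a multiple of a linear projection. Concavity forces this projection to be accretive for the norm. For Euclidean norms this is automatic, but on a symmetric space of higher rank it forces the norm to be Euclidean. Similarly, on a flat cylinder concavity forces the norm to have a reflection. We do not classify the Busemann concave spaces that are singular or, apart from cylinders, not simply connected.

The paper proceeds as follows.

In Section \ref{sec:prelim}, we fix notation and collect the facts we need on holonomy and symmetric spaces.

In Section \ref{sec:local}, we characterize the local condition.

In Section \ref{sec:global}, we study the global condition and prove the results above. The proof of one algebraic lemma is given in the appendix.

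\section{Preliminaries}\label{sec:prelim}

\subsection{Busemann concavity}
Geodesics have constant speed. They are minimizing only when we say so.

\begin{definition}
A complete geodesic space is \emph{locally Busemann concave} if each point has a neighbourhood $U$ such that \eqref{eq:BC} holds for all minimizing geodesics $\gamma,\eta$ in $U$ with $\gamma_0=\eta_0$. For $\theta\geq1$, it is \emph{$\theta$-concave} if $t\mapsto t^{-\theta}d(\gamma_t,\eta_t)$ is non-increasing on $(0,1]$ for all minimizing geodesics $\gamma,\eta$ with $\gamma_0=\eta_0$.
\end{definition}

Thus $1$-concave means Busemann concave. By Toponogov's theorem \cite[Chapter 2]{CE}, a complete Riemannian manifold with $\sec\geq0$ is Busemann concave and satisfies the conclusion of Theorem \ref{thm:hinge}.

We use two standard facts on complete Finsler manifolds \cite[Chapters 7 and 8]{BCS}. A minimizing geodesic has no interior point conjugate to its initial point. If $t\mapsto\exp_x(tv)$ is minimizing beyond $t=1$, then $t\mapsto \exp_x(tv')$ is minimizing on $[0,1]$ for all $v'$ near $v$.

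\subsection{Parallel norms}\label{sec:parallel}
Let $g=\la\cdot,\cdot\ra$ be a Riemannian metric on $M$, with norm $|\cdot|$. A Finsler metric $F$ is \emph{$g$-parallel} if it is preserved by the Levi-Civita parallel transport. In this case $F$ and $g$ have the same geodesics, hence the same exponential map, Jacobi fields and conjugate points. One is complete if and only if the other is. Their minimizing geodesics may differ. The letter $d$ always denotes the distance of $F$.

Put $\varphi\coloneqq F^2/2$, and let $L(z)$ be the $g$-gradient of $\varphi|_{T_xM}$ at $z$. The map $L$ is continuous, is smooth for $z\neq0$, commutes with parallel transport, and satisfies $\la L(z),z\ra=F(z)^2$. By strong convexity there are $0<c\leq C$ with
\begin{equation}\label{eq:elliptic}
c\,\mathrm{Id}\leq DL(z)\leq C\,\mathrm{Id}\qquad\text{for all }z\neq0.
\end{equation}
For a smooth family of geodesics $\sigma^t\colon[0,1]\to M$, the first variation formula reads
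\begin{equation}\label{eq:firstvar}
\frac{d}{dt}\varphi(\dot\sigma^t)=\la L(\dot\sigma^t(s)),\partial_t\sigma^t(s)\ra\Big|_{s=0}^{s=1}.
\end{equation}

Suppose that $(M,g)$ is complete and simply connected with $\sec\geq0$. The de Rham theorem gives
\begin{equation}\label{eq:derham}
M=\R^k\times M_1\times\dots\times M_r,\qquad T_xM=V_0\oplus V_1\oplus\dots\oplus V_r.
\end{equation}
The holonomy group is $K_1\times\dots\times K_r$, where $K_i$ is compact and connected and acts irreducibly and non-trivially on $V_i$. The $g$-parallel Finsler metrics correspond to the smooth, strongly convex norms on $T_xM$ that are invariant under this group. By the Berger--Simons theorem \cite{Simons}, each factor $M_i$ is of one of two kinds:
\begin{itemize}
\item a \emph{transitive factor}, for which $K_i$ is transitive on the unit sphere of $V_i$;
\item a \emph{higher rank factor}, which is an irreducible symmetric space of rank at least $2$. It is of compact type because $\sec\geq0$.
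\end{itemize}
We write $z_i$ for the component of $z\in T_xM$ in $V_i$. If $F(z)$ depends on $z_i$ only through $|z_i|$, we say that $F$ is \emph{radial in $V_i$}. This always holds for transitive factors. If $F$ is radial in $V_i$, strict convexity implies that $F(z)$ is strictly increasing in $|z_i|$, and $L(z)_i$ is a non-negative multiple of $z_i$.

\subsection{Symmetric spaces}\label{sec:symm}
We refer to \cite{Helgason} for this subsection. Let $G/K$ be a simply connected irreducible symmetric space of compact type, with Cartan decomposition $\fg=\fk\oplus\fp$. We identify $\fp$ with the tangent space and extend the metric to an $\Ad(G)$-invariant inner product on $\fg$. The holonomy group is $K$, acting on $\fp$ by $\Ad$. The Jacobi operator of $X\in\fp$ is $R_X=-\ad_X^2|_{\fp}\geq0$. In a parallel frame along $\exp(tX)$, the Jacobi fields vanishing at $0$ are
\begin{equation}\label{eq:jacobi}
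J(t)=\int_0^t\cos\big(s\sqrt{R_X}\big)J'(0)\,ds.
\end{equation}
In particular there is no conjugate point on $(0,1]$ if and only if $\|R_X\|<\pi^2$.

Any two commuting elements of $\fp$ lie in a maximal abelian subspace $\fa\subset\fp$. For such an $\fa$ there are orthogonal decompositions
\[
\fp=\fa\oplus\bigoplus_{\alpha}\fp_\alpha,\qquad \fk=\fk_0\oplus\bigoplus_\alpha\fk_\alpha,
\]
indexed by the positive restricted roots. For $Z\in\fa$, the map $\ad_Z$ vanishes on $\fa\oplus\fk_0$ and interchanges $\fp_\alpha$ and $\fk_\alpha$. Moreover,
\begin{equation}\label{eq:roots}
-\ad_Y\ad_Z=\alpha(Y)\alpha(Z)\,\mathrm{Id}\quad\text{on }\fp_\alpha\oplus\fk_\alpha,\qquad Y,Z\in\fa.
\end{equation}
The roots span $\fa^*$, and the Weyl group acts irreducibly on $\fa^*$. Every $K$-orbit in $\fp$ meets the closed positive Weyl chamber of $\fa$.

\begin{theorem}[Crittenden \cite{Crittenden}]\label{thm:crit}
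In a compact simply connected Riemannian symmetric space, the cut point along each geodesic is the first conjugate point.
\end{theorem}

\begin{lemma}\label{lem:hull}
For $X,Z\in\fp$ and $s\in\R$, the vector $\cos(s\sqrt{R_X})Z$ lies in $\conv(KZ)$.
\end{lemma}

\begin{proof}
The vector is the $\fp$-component of $\Ad(h)Z$, where $h=e^{sX}\in G$. By separation it suffices to show that
\[
\max_{h\in G}\la Y,\Ad(h)Z\ra\leq\max_{k\in K}\la Y,kZ\ra\qquad\text{for all }Y\in\fp.
\]
Both sides depend only on the $K$-orbits of $Y$ and $Z$, so we may take $Y$ and $Z$ in the closed positive chamber of $\fa$. Extend $\fa$ to a maximal abelian subalgebra $\ft$ of $\fg$, and order the roots of $\ft$ compatibly with the restricted roots. Then $Y$ and $Z$ lie in the closed positive chamber of $\ft$.

Kostant's convexity theorem \cite{Kostant} says that the projection of $\Ad(G)Z$ to $\ft$ is the convex hull of the Weyl orbit of $Z$. On this orbit $\la Y,\cdot\ra$ is largest at $Z$, because $Y$ and $Z$ are in the same closed chamber. So the left-hand side equals $\la Y,Z\ra$.
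\end{proof}

\section{The local condition}\label{sec:local}

\subsection{An infinitesimal form of concavity}
Let $F$ be $g$-parallel, and let $v\in T_xM$ be such that $\exp_x(tv)$ has no conjugate point on $(0,1]$. We identify the tangent spaces along this geodesic by parallel transport. Define a linear map $E_v$ by
\[
E_v\,J(1)\coloneqq J(1)-J'(1)\qquad\text{for all Jacobi fields $J$ with }J(0)=0.
\]
On a Riemannian product $E_v$ is the direct sum of the maps $E_{v_i}$ of the factors. The summand vanishes on a flat factor and on a factor with $v_i=0$. On a symmetric space \eqref{eq:jacobi} gives
\begin{equation}\label{eq:psi}
E_X=\psi(R_X),\qquad \psi(\lambda)\coloneqq1-\sqrt\lambda\cot\sqrt\lambda=\frac\lambda3+\lambda^2\chi(\lambda),
\end{equation}
where $\chi$ is analytic on $|\lambda|<\pi^2$. We call a linear map $E$ \emph{accretive} if $\la L(z),Ez\ra\geq0$ for all $z$.

\begin{lemma}\label{lem:inf}
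Let $F$ be complete and $g$-parallel.
\begin{enumerate}
\item If $M$ is $\theta$-concave and $\exp_x(tv)$ is $F$-minimizing beyond $t=1$, then
\[
\la L(z),E_vz\ra\geq(1-\theta)F(z)^2\qquad\text{for all }z\in T_xM.
\]
\item If $E_v$ is accretive for all $v$ in a neighbourhood of the zero section, then $M$ is locally Busemann concave.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J(t)=\partial_\varepsilon|_{\varepsilon=0}\exp_x(t(v+\varepsilon w))$, with $w$ chosen so that $J(1)=z$. For small $\varepsilon$ the geodesics $\exp_x(t(v+\varepsilon w))$ are minimizing on $[0,1]$, and
\begin{equation}\label{eq:limit}
F(J(t))=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}d\big(\exp_x(tv),\exp_x(t(v+\varepsilon w))\big).
\end{equation}
Hence $t^{-2\theta}\varphi(J(t))$ is non-increasing on $(0,1]$. Differentiating at $t=1$ gives $\la L(z),J'(1)\ra\leq\theta F(z)^2$, which is the claim.

(2) Let $U$ be a $g$-convex ball so small that the geodesic in $U$ between two of its points is the unique $F$-minimizing one, and its initial vector lies in the given neighbourhood. Fix $x\in U$. For $y=\exp_xv\in U$, let $W(y)$ be the velocity of $\exp_x(tv)$ at $t=1$. Then $\nabla_zW=z-E_vz$.

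Let $\gamma,\eta$ be geodesics in $U$ starting at $x$. Let $\sigma^t$ be the geodesic in $U$ from $\gamma_t$ to $\eta_t$, and put $D(t)=d(\gamma_t,\eta_t)=F(\dot\sigma^t)$. We have $W(\gamma_t)=t\dot\gamma_t$ and $W(\eta_t)=t\dot\eta_t$, and $L(\dot\sigma^t)$ is parallel along $\sigma^t$. So \eqref{eq:firstvar} gives
\[
\frac t2\,\frac{d}{dt}D^2=\la L(\dot\sigma^t),W\ra\Big|_{s=0}^{s=1}=\int_0^1\la L(\dot\sigma^t),\nabla_{\dot\sigma^t}W\ra\,ds\leq D^2.
\]
Thus $D^2/t^2$ is non-increasing.
\end{proof}

\subsection{Characterization of the local condition}

\begin{proposition}[cf.\ \cite{IL}]\label{prop:local}
A complete Finsler manifold $(M,F)$ is locally Busemann concave if and only if $F$ is $g$-parallel for a Riemannian metric $g$ with $\sec\geq0$.
\end{proposition}

\begin{proof}
\textbf{Concavity makes $F$ parallel.} In a chart, write the geodesic equation as $\ddot x+2S(x,\dot x)=0$, where $S$ is $2$-homogeneous in the second variable. Put $N(x,v)=\partial_vS(x,v)$. For non-zero $v,w\in T_xM$, the field $J$ in \eqref{eq:limit} satisfies
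\[
J(t)=tw-t^2N(x,v)w+O(t^3).
\]
The function $h(t)=F(\exp_x(tv),J(t)/t)$ is smooth near $0$. By \eqref{eq:limit} and local concavity, $h(t)\leq h(0)$ for small $t>0$. Since $F$ is reversible, the same argument for $(-v,-w)$ gives $h(t)\leq h(0)$ for small $t<0$. Hence $h'(0)=0$, that is,
\begin{equation}\label{eq:transport}
\partial_xF(x,w)\,v=\partial_wF(x,w)\,N(x,v)w.
\end{equation}
So along any geodesic $\gamma$, the flow of the linear equation $\dot w=-N(\gamma,\dot\gamma)w$ preserves $F$.

Let $g$ be the Binet--Legendre metric of $F$ \cite{MT}. It is smooth, and every linear isometry between tangent norms is an isometry for $g$. The flow above therefore preserves $g$. If $\Gamma$ denotes the Christoffel symbols of $g$, this says that $N(x,v)-\Gamma_x(v,\cdot)$ is skew-symmetric for $g_x$. This operator is the Jacobian of the vector field
\[
v\mapsto S(x,v)-\tfrac12\Gamma_x(v,v)
\]
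on the connected set $T_xM\setminus\{0\}$. A vector field with skew-symmetric Jacobian is affine. This one is also $2$-homogeneous, so it vanishes. Thus $N(x,v)=\Gamma_x(v,\cdot)$, and \eqref{eq:transport} says that $F$ is $g$-parallel.

\textbf{The sign of the curvature.} Let $w$ be an eigenvector of the Jacobi operator $R(\cdot,v)v$ of $g$, with eigenvalue $\lambda$. In a parallel frame $J(t)/t=(1-\lambda t^2/6)w+O(t^3)$. So $h(t)\leq h(0)$ forces $\lambda\geq0$, and $\sec\geq0$.

\textbf{The converse.} Let $F$ be $g$-parallel with $\sec\geq0$. The claim is local, so we may pass to the universal cover and use \eqref{eq:derham}. By Lemma \ref{lem:inf}(2), it suffices to prove
\[
\la L(z)_i,E_{v_i}z_i\ra\geq0
\]
for each $i\geq1$, all $z\neq0$ and all small $v$.

For a transitive factor, $L(z)_i$ is a non-negative multiple of $z_i$. Also $E_{v_i}\geq0$ by the Hessian comparison theorem. So the inequality holds.

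For a higher rank factor, write $V_i=\fp$, $X=v_i$, $Z=z_i$ and $Y=L(z)_i$. Differentiating the identities $\varphi(kz)=\varphi(z)$ and $L(kz)=kL(z)$ in $k\in K_i$ gives
\[
\la Y,[A,Z]\ra=0,\qquad [A,Y]=DL(z)[A,Z]\qquad\text{for all }A\in\fk.
\]
The first identity says that $[Y,Z]=0$, so $Y$ and $Z$ lie in a common $\fa$. Apply the second one to unit vectors $A\in\fk_\alpha$. By \eqref{eq:elliptic} and \eqref{eq:roots},
\[
\alpha(Y)\alpha(Z)\geq c\,\alpha(Z)^2,\qquad|\alpha(Y)|\leq C|\alpha(Z)|.
\]
Decomposing $X$ into its components $X_\alpha\in\fp_\alpha$, we obtain
\[
\la Y,R_XZ\ra=\la[X,Y],[X,Z]\ra=\sum_\alpha\alpha(Y)\alpha(Z)|X_\alpha|^2\geq c\,|[X,Z]|^2,
\]
and likewise $|[X,Y]|\leq C|[X,Z]|$. If $\|\ad_X\|\leq1$, then \eqref{eq:psi} yields
\begin{align*}
\la Y,E_XZ\ra&=\tfrac13\la Y,R_XZ\ra+\la R_XY,\chi(R_X)R_XZ\ra\\
&\geq\Big(\frac c3-C\|\ad_X\|^2\max_{[0,1]}|\chi|\Big)|[X,Z]|^2.
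\end{align*}
This is non-negative once $X$ is small, uniformly in $z$.
\end{proof}

\section{From local to global}\label{sec:global}

\subsection{The hinge inequality}

\begin{proof}[Proof of Theorem \ref{thm:hinge}]
Minimizing geodesics lift to minimizing geodesics, and the covering map is $1$-Lipschitz. So we may assume that $M$ is simply connected. Take $g$ from Proposition \ref{prop:local} and decompose $M$ as in \eqref{eq:derham}.

For each $i\geq1$ we construct a curve $c_i\colon[0,1]\to M_i$ from $\exp v_i$ to $\exp w_i$ whose velocity, transported to $V_i$, always lies in $\conv(K_i(w_i-v_i))$. This set is $K_i$-invariant, so the path used for the transport does not matter.

Let $M_i$ be a transitive factor. Then $\exp(tv_i)$ is minimizing in $M_i$. Otherwise we could replace $v_i$ by a shorter vector with the same endpoint, and this would decrease $F(v)$. By Toponogov's hinge theorem, a minimizing geodesic $c_i$ from $\exp v_i$ to $\exp w_i$ has speed at most $|w_i-v_i|$. The ball of this radius in $V_i$ is $\conv(K_i(w_i-v_i))$.

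Let $M_i$ be a higher rank factor. Take $c_i(\tau)=\exp X_\tau$, where $X_\tau=v_i+\tau(w_i-v_i)$. By \eqref{eq:jacobi} its velocity is a parallel translate of
\[
\int_0^1\cos\big(s\sqrt{R_{X_\tau}}\big)(w_i-v_i)\,ds,
\]
and Lemma \ref{lem:hull} applies.

In $\R^k$ take the segment $c_0$ with velocity $w_0-v_0$. The curve $(c_0,\dots,c_r)$ joins $\exp_xv$ to $\exp_xw$. Its velocity, transported to $T_xM$, lies in the convex hull of the holonomy orbit of $w-v$. Since $F$ is convex and holonomy invariant, the curve has $F$-length at most $F(w-v)$.
\end{proof}

\subsection{The obstruction at conjugate points}
The following lemma is proved in the appendix.

\begin{lemma}\label{lem:root}
Let $G/K$ be as in Section \ref{sec:symm}, let $\alpha$ be a positive root, and let $P\colon\fp\to\fp_\alpha$ be the orthogonal projection. If a $K$-invariant $C^1$ function $f\colon\fp\to\R$ satisfies
\[
\la\nabla f(Z),PZ\ra\geq0\qquad\text{for all }Z\in\fp,
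\]
then $f(Z)$ depends only on $|Z|$.
\end{lemma}

\begin{proposition}\label{prop:rigid}
Let $(M,g)$ be complete and simply connected with $\sec\geq0$, and let $F$ be $g$-parallel. If $(M,F)$ is $\theta$-concave for some $\theta\geq1$, then $F$ is radial in $V_i$ for every $i\geq1$.
\end{proposition}

\begin{proof}
Only a higher rank factor $V_i=\fp$ needs an argument. We regard $\fp$ as a subspace of $T_xM$.

\textbf{Geodesics in the factor minimize up to the conjugate point.} Let $X\in\fp$ with $\|R_X\|<\pi^2$. Let $u\in T_xM$ be the initial vector of an $F$-minimizing geodesic from $x$ to $\exp_xX$. Then $u_0=0$.

This geodesic has no conjugate point on $(0,1)$, and hence neither has its component $\exp(tu_i)$. By Theorem \ref{thm:crit}, that component is $g$-minimizing in $M_i$. By the same theorem, $\exp(tX)$ is $g$-minimizing beyond $t=1$, so it is the only $g$-minimizing geodesic between its endpoints. Hence $u_i=X$.

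The average of $u$ over $\prod_{j\neq i}K_j$ is therefore $X$, and convexity gives $F(X)\leq F(u)$. So $\exp_x(tX)$ is $F$-minimizing on $[0,1]$. The condition $\|R_X\|<\pi^2$ is open, so it is $F$-minimizing beyond $t=1$.

\textbf{Blow-up at the conjugate point.} By Lemma \ref{lem:inf}(1) and \eqref{eq:psi},
\begin{equation}\label{eq:blow}
\la L(z)_i,\psi(R_X)z_i\ra\geq(1-\theta)F(z)^2\qquad\text{for all }z\in T_xM,\ \|R_X\|<\pi^2.
\end{equation}
Fix $\fa$ and consider the bounded polytope $\{X\in\fa:|\beta(X)|\leq\pi\text{ for all roots }\beta\}$. Let $X_0$ be a generic point of one of its facets. Then $|\alpha(X_0)|=\pi$ for exactly one positive root $\alpha$.

By \eqref{eq:roots}, the operator $\psi(R_{sX_0})$ vanishes on $\fa$ and equals $\psi(s^2\beta(X_0)^2)$ on $\fp_\beta$. As $s\uparrow1$, this eigenvalue tends to $+\infty$ for $\beta=\alpha$ and stays bounded otherwise. Put $X=sX_0$ in \eqref{eq:blow}, divide by $\psi(s^2\pi^2)$ and let $s\uparrow1$. We obtain
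\[
\la L(z)_i,Pz_i\ra\geq0\qquad\text{for all }z\in T_xM.
\]
For each $z'\perp V_i$, Lemma \ref{lem:root} now applies to $f(Z)=\varphi(z'+Z)$. So $F$ is radial in $V_i$.
\end{proof}

\subsection{The obstruction on flat cylinders}
There is a second obstruction, which involves no curvature at all. It can be described exactly, without assuming smoothness or finite dimension. A \emph{reflection along $e$} is a linear map that sends $e$ to $-e$ and fixes a complementary hyperplane pointwise.

\begin{proposition}\label{prop:cyl}
Let $V$ be a strictly convex real Banach space and $e\in V\setminus\{0\}$. The cylinder $V/\Z e$ is locally Busemann concave. It is Busemann concave if and only if $V$ has an isometric reflection along $e$. All such cylinders are Busemann concave if and only if $V$ is a Hilbert space.
\end{proposition}

\begin{proof}
The cylinder is locally isometric to $V$, where the quotient in \eqref{eq:BC} is constant. Its geodesics are the images of straight lines. The line $t\mapsto tv$ projects to a minimizing geodesic on $[0,1]$ exactly when $v$ lies in
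\[
\Omega\coloneqq\{v:\|v\|\leq\|v-je\|\text{ for all }j\in\Z\}=\{v:\|v\|\leq\|v\pm e\|\}.
\]
Let $m(u)$ be the unique minimizer of the convex function $s\mapsto\|u-se\|$. Then $m(u+se)=m(u)+s$ and $m(su)=s\,m(u)$ for all real $s$.

\textbf{A criterion.} For $v,w\in\Omega$ and $u=w-v$, the quotient in \eqref{eq:BC} is
\[
q(t)=\min_{j\in\Z}\big\|u-\tfrac jt\,e\big\|.
\]
If $|m(u)|\leq1$, every term in the minimum is non-increasing on $(0,1]$, and hence so is $q$. Suppose that $|m(u)|>1$. We have $q(t)\geq\|u-m(u)e\|$, with equality exactly when $t\,m(u)\in\Z$. So $q$ attains its minimum at $t=1/|m(u)|<1$ and is strictly larger just afterwards. The cylinder is homogeneous and $\Omega=-\Omega$, so the cylinder is Busemann concave if and only if
\begin{equation}\label{eq:crit}
|m(v+w)|\leq1\qquad\text{for all }v,w\in\Omega.
\end{equation}

\textbf{Reflections.} If there is an isometric reflection along $e$, then $m$ is linear and $\Omega=\{|m|\leq\frac12\}$. So \eqref{eq:crit} holds.

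Conversely, assume \eqref{eq:crit} and put $H=\{m=0\}$. For $z\in H$, the function $s\mapsto\|z+se\|$ is strictly decreasing for $s\leq0$ and strictly increasing for $s\geq0$. So there is a unique $a\in(0,1)$ with $\|z+ae\|=\|z+(a-1)e\|$, and $z+se\in\Omega$ exactly when $a-1\leq s\leq a$. Taking $v=w$ in \eqref{eq:crit} gives $|m|\leq\frac12$ on $\Omega$, whence $a=\frac12$. Since $H$ is invariant under scalar multiplication,
\[
\|z+se\|=\|z-se\|\qquad\text{for all }z\in H,\ s\in\R.
\]
For $z,z'\in H$, apply \eqref{eq:crit} to $v=z\pm e/2$ and $w=z'\pm e/2$ with equal signs. This gives $|m(z+z')\pm1|\leq1$, so $z+z'\in H$. Thus $H$ is a linear hyperplane, and $z+se\mapsto z-se$ is an isometric reflection.

\textbf{Hilbert spaces.} A Hilbert space has an isometric reflection along every vector. Conversely, a reflection along $e$ preserves every linear plane containing $e$. If all these reflections exist, each plane in $V$ has an infinite group of linear isometries and is therefore Euclidean. So $V$ satisfies the parallelogram law.
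\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $(M,F)$ be complete, simply connected and Busemann concave. By Propositions \ref{prop:local} and \ref{prop:rigid}, $F$ is $g$-parallel for a metric with $\sec\geq0$ and is radial in each $V_i$. Choose unit vectors $e_i\in V_i$ and put
\[
\Psi(v_0,t_1,\dots,t_r)\coloneqq F(v_0+t_1e_1+\dots+t_re_r).
\]
Then \eqref{eq:product} holds at $x$, and by parallel transport it holds everywhere.

Conversely, let $M$ be a normed product, and let $d_i$ be the distance of $M_i$. The metric $F$ is parallel for the product metric, so its geodesics are the products of geodesics. The norm $\Psi$ is strictly increasing in each $t_i\geq0$. With Jensen's inequality this gives
\[
d(x,y)=\Psi\big(y_0-x_0,d_1(x_1,y_1),\dots,d_r(x_r,y_r)\big).
\]
It also shows that all components of a minimizing geodesic are minimizing. For minimizing geodesics $\gamma,\eta$ from a common point, with initial vectors $v,w$, we therefore have
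\[
\frac{d(\gamma_t,\eta_t)}t=\Psi\Big(w_0-v_0,\frac{d_1(\gamma^1_t,\eta^1_t)}t,\dots,\frac{d_r(\gamma^r_t,\eta^r_t)}t\Big).
\]
This is non-increasing because each $M_i$ is Busemann concave.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $g$ from Proposition \ref{prop:local}. An irreducible root system of rank at least $2$ has at least three positive roots, so a higher rank factor has dimension at least $5$. If $n\leq4$, all factors are therefore transitive, and $M$ is a normed product.

If the holonomy is irreducible, then $T_xM=V_1$. By Proposition \ref{prop:rigid}, Busemann concavity makes $F$ a multiple of $|\cdot|$. Conversely, a Riemannian $g$-parallel metric is a multiple of $g$ by irreducibility, and Toponogov's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
\textbf{Tori.} For small $\delta>0$, the formula
\[
F(v)^4=|v|^4+\delta(v_1^4+v_2^4)
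\]
defines a smooth, strongly convex norm on $\R^n$, where $v_1,\dots,v_n$ now denote the standard coordinates. The vector $L(v)$ is a positive multiple of $|v|^2v+\delta(v_1^3,v_2^3,0,\dots,0)$. For $e=(2,1,0,\dots,0)$ and $z=(-1,2,0,\dots,0)$ this gives
\begin{equation}\label{eq:asym}
\la L(e),z\ra<0<\la L(z),e\ra.
\end{equation}
Let $\Lambda$ be the lattice generated by $e$ and by $R$ times the last $n-1$ standard basis vectors. Choose $R$ so large that $F>3F(e)$ on $\Lambda\setminus\Z e$. The torus $\R^n/\Lambda$ is locally isometric to a strictly convex normed space, so it is locally Busemann concave.

Let $\gamma$ and $\eta$ be the images of $t\mapsto-te/2$ and $t\mapsto t(e/2+\varepsilon z)$. The first is minimizing on $[0,1]$. So is the second for small $\varepsilon>0$, because $F(e/2+\varepsilon z)<F(-e/2+\varepsilon z)$ by \eqref{eq:asym}. For $t$ near $1$ we have
\[
D(t)\coloneqq d(\gamma_t,\eta_t)=F\big((t-1)e+t\varepsilon z\big).
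\]
Again by \eqref{eq:asym},
\[
\frac{D'(1)}{D(1)}=\frac{\la L(z),e+\varepsilon z\ra}{\varepsilon F(z)^2}\longrightarrow+\infty\qquad\text{as }\varepsilon\downarrow0.
\]
In a $\theta$-concave space this ratio is at most $\theta$. So the torus is not $\theta$-concave for any $\theta$.

\textbf{Simply connected examples.} Let $(M,g)$ be the symmetric space
\[
\mathrm{SU}(3)/\mathrm{SO}(3),\qquad \mathrm{SO}(5)/(\mathrm{SO}(2)\times\mathrm{SO}(3)),\qquad\text{or}\qquad \mathrm{SU}(3)/\mathrm{SO}(3)\times S^{n-5},
\]
according as $n=5$, $n=6$ or $n\geq7$. It is closed and simply connected, it has $\sec\geq0$, and it has a factor $M_1$ of rank $2$.

The group $K_1$ is not transitive on the unit sphere of $V_1$, and invariant polynomials separate its orbits. So there is a $K_1$-invariant homogeneous polynomial $Q$ on $V_1$, of some degree $\ell$, that is not constant on this sphere. The sphere is connected, so $Q^2$ is not constant on it either. For small $\delta>0$,
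\[
F(v)^2=|v|^2+\delta\,Q(v_1)^2\,|v|^{2-2\ell}
\]
defines a smooth, reversible, strongly convex and holonomy invariant norm on $T_xM$. Here $v_1$ is again the component of $v$ in $V_1$. This norm extends to a $g$-parallel Finsler metric, which is locally Busemann concave by Proposition \ref{prop:local}. It is not radial in $V_1$, so by Proposition \ref{prop:rigid} it is not $\theta$-concave for any $\theta$.

In both families $F$ tends to a Riemannian metric as $\delta\to0$.
\end{proof}

\appendix
\section{Proof of the root space lemma}

\begin{proof}[Proof of Lemma \ref{lem:root}]
(i) We first show that
\begin{equation}\label{eq:kernel}
PZ=0\quad\Longrightarrow\quad P\nabla f(Z)=0.
\end{equation}
Let $PZ=0$ and $e\in\fp_\alpha$. Apply the hypothesis to $Z+\varepsilon e$, divide by $\varepsilon$ and let $\varepsilon\downarrow0$. This gives $\la\nabla f(Z),e\ra\geq0$. The same holds for $-e$, and \eqref{eq:kernel} follows.

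(ii) Let $Z\in\fa$ be regular, that is, no root vanishes at $Z$. By invariance, $\nabla f(Z)$ is orthogonal to $[\fk,Z]=\bigoplus_\beta\fp_\beta$, so it lies in $\fa$. Choose $\lambda\in\R$ such that
\[
Y\coloneqq\nabla f(Z)-\lambda Z\quad\text{satisfies}\quad\alpha(Y)=0.
\]
We will prove that $Y=0$. Since $\nabla f(kZ)=k\nabla f(Z)$, the implication \eqref{eq:kernel} gives
\begin{equation}\label{eq:orbit}
k\in K,\quad P(kZ)=0\quad\Longrightarrow\quad P(kY)=0.
\end{equation}

(iii) Consider the map $\Theta\colon\fk\to\fp_\alpha$ given by $\Theta(A)=P(e^{\ad_A}Z)$. It vanishes at $0$, where its differential is $A\mapsto P[A,Z]$. As $\alpha(Z)\neq0$, this differential is onto, with kernel $\fk_\alpha^\perp\subset\fk$. By the implicit function theorem, for every $A\in\fk_\alpha^\perp$ there is a smooth curve $A(t)=tA+t^2B+O(t^3)$ in $\Theta^{-1}(0)$.

By \eqref{eq:orbit} we have $P(e^{\ad_{A(t)}}Y)=0$. The coefficient of $t^2$ gives
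\[
P[B,Y]+\tfrac12P[A,[A,Y]]=0.
\]
The first term vanishes because $\alpha(Y)=0$. Hence
\begin{equation}\label{eq:second}
P[A,[A,Y]]=0\qquad\text{for all }A\in\fk_\alpha^\perp.
\end{equation}

(iv) Fix a non-zero $e\in\fp_\alpha$. Since $\alpha(Y)=0$, the map $\ad_Y$ vanishes on $\fp_\alpha\oplus\fk_\alpha$. In particular $[Y,e]=0$. So $T\coloneqq\ad_e\ad_Y|_{\fk}$ is the restriction of a product of commuting skew-symmetric maps, and it is symmetric. It vanishes on $\fk_\alpha$ and therefore preserves $\fk_\alpha^\perp$. For $A\in\fk_\alpha^\perp$, \eqref{eq:second} gives
\[
\la TA,A\ra=-\la[A,Y],[A,e]\ra=\la[A,[A,Y]],e\ra=0.
\]
Thus $T=0$. Choose a maximal abelian subspace $\fa'\subset\fp$ containing $Y$ and $e$. By \eqref{eq:roots},
\begin{equation}\label{eq:twoplanes}
\beta(Y)\beta(e)=0\qquad\text{for every root $\beta$ of }\fa'.
\end{equation}

(v) Suppose that $Y\neq0$. Let $U\neq0$ be the span of the roots $\beta$ of $\fa'$ with $\beta(Y)\neq0$. The reflection in a root that vanishes at $Y$ permutes these roots, so it preserves $U$. Any other root lies in $U$, so the reflection in it preserves $U$ as well. The Weyl group acts irreducibly, hence $U=(\fa')^*$. Then \eqref{eq:twoplanes} gives $e=0$, a contradiction.

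We have shown that $\nabla f(Z)$ is a multiple of $Z$ for every regular $Z\in\fa$. The $K$-orbits of these points are dense in $\fp$. By continuity, $\nabla f$ is everywhere orthogonal to the spheres centred at $0$. These spheres are connected, so $f$ is constant on each of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} S.~B. Alexander and R.~L. Bishop, \emph{The Hadamard--Cartan theorem in locally convex metric spaces}, Enseign. Math. (2) \textbf{36} (1990), 309--320.

\bibitem{BCS} D.~Bao, S.-S. Chern and Z.~Shen, \emph{An introduction to Riemann--Finsler geometry}, Graduate Texts in Mathematics 200, Springer, 2000.

\bibitem{BGP} Yu.~Burago, M.~Gromov and G.~Perelman, \emph{A.~D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992), no.~2, 1--58.

\bibitem{CE} J.~Cheeger and D.~G. Ebin, \emph{Comparison theorems in Riemannian geometry}, North-Holland, 1975.

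\bibitem{Crittenden} R.~Crittenden, \emph{Minimum and conjugate points in symmetric spaces}, Canad. J. Math. \textbf{14} (1962), 320--328.

\bibitem{HY1} B.-X. Han and L.~Yin, \emph{On the structure of Busemann spaces with non-negative curvature I}, arXiv:2508.12348.

\bibitem{HY2} B.-X. Han and L.~Yin, \emph{Weak quadruple comparison and structure theory beyond Alexandrov geometry}, arXiv:2606.22777.

\bibitem{Helgason} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{IL} S.~Ivanov and A.~Lytchak, \emph{Rigidity of Busemann convex Finsler metrics}, Comment. Math. Helv. \textbf{94} (2019), 855--868.

\bibitem{KellB} M.~Kell, \emph{A note on non-negatively curved Berwald spaces}, arXiv preprint, 2015.

\bibitem{Kell} M.~Kell, \emph{Sectional curvature-type conditions on metric spaces}, J. Geom. Anal. \textbf{29} (2019), 616--655.

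\bibitem{Kostant} B.~Kostant, \emph{On convexity, the Weyl group and the Iwasawa decomposition}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 413--455.

\bibitem{MT} V.~S. Matveev and M.~Troyanov, \emph{The Binet--Legendre metric in Finsler geometry}, Geom. Topol. \textbf{16} (2012), 2135--2170.

\bibitem{Simons} J.~Simons, \emph{On the transitivity of holonomy systems}, Ann. of Math. (2) \textbf{76} (1962), 213--234.

\bibitem{Szabo} Z.~I. Szab\'o, \emph{Positive definite Berwald spaces. Structure theorems on Berwald spaces}, Tensor (N.S.) \textbf{35} (1981), 25--39.

\end{thebibliography}
\end{document}
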